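\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\BNC}{\mathsf{BNC}}
\newcommand{\Op}[1]{\langle #1 \rangle}

\title[Suboperads of bicoloured noncrossing configurations]
{Presentations of the suboperads \\ of bicoloured noncrossing configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $256$ suboperads of the operad of bicoloured noncrossing configurations
generated by binary elements are shown to be finitely presented and to have
algebraic Hilbert series. Relations of degree at most four suffice for $252$
of them. Each of the other four needs exactly two more relations of degree five
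and four of degree six. A suboperad with one binary and two ternary generators
is shown not to be finitely presented.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Gluing polygons along their edges is one of the simplest ways to compose
combinatorial objects, and operads \cite{LV12} are the structures which record
such compositions. When a family of objects is built from a few pieces, one
wishes to count its members and to find local moves linking any two ways of
building the same object. These moves are the relations of the operad. No
general principle ensures that finitely many of them are enough.
\smallskip

The operad $\BNC$ of bicoloured noncrossing configurations, due to Chapoton and
Giraudo \cite{CG14}, is generated by eight triangles. The subsets of these
triangles generate $256$ suboperads, which form $88$ orbits under symmetry.
Eleven orbits have two generators, and \cite{CG14} gives a Hilbert series for
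each of them and a presentation for ten. For the remaining one, and for two
operads with three and four generators, the relations are computed there up to
degree six, and no others are expected.
\smallskip

Two later results are close to our subject. Giraudo \cite{Gir23} has realized
these operads inside operads of noncrossing cliques, which he proves to be
quadratic and Koszul; such properties do not pass to suboperads. In a study of
cluster algebras, P\'erez Melesio and Simental \cite{PS25} have shown that two
triangulations of a polygon inducing the same proper $3$-colouring are linked
by moves in hexagons. The case of a cyclic colouring is due to Acharya, M\"utze,
and Verciani \cite{AMV24}. Once translated, the theorem of \cite{PS25} gives the
missing presentation on two generators, and we claim no novelty for this case.
\smallskip

We treat here all the $256$ suboperads. Each is finitely presented and has an
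algebraic Hilbert series. The relations of degree at most four form a
presentation, except for one orbit on three generators, which needs six further
relations, of degrees five and six. We write these down. Both bounds on the
degrees are optimal, and the expectations of \cite{CG14} on three and four
generators are confirmed. It is then natural to ask whether every finitely
generated suboperad of $\BNC$ is finitely presented. We show that this fails as
soon as ternary generators are allowed.
\smallskip

We do not look for convergent rewrite systems. Instead, we link two
triangulations through others with which they share a diagonal. This is a
familiar device for flip graphs, also used in \cite{PS25}. Our proofs do not
rely on a computer.
\smallskip

Section~\ref{sec:ears} turns presentations into a question of connectedness.
Section~\ref{sec:binary} answers it for all sets of binary generators, and
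Section~\ref{sec:ternary} contains the counterexample.

\section{Bubbles, trees, and ears} \label{sec:ears}
This Section fixes an encoding by words and gives the criteria used in the
sequel. Operads are nonsymmetric operads in sets. Statements of \cite{CG14} are
numbered as in its arXiv version.

\subsection{Relations and common diagonals}

\subsubsection{Bubbles}
An element of $\BNC$ of arity $n \geq 2$ is a polygon with a base and $n$ other
edges, each blue or uncoloured, together with noncrossing blue or red diagonals.
The composition $\circ_i$ glues the base of its second operand on the $i$th edge
of the first. The glued arc becomes a blue diagonal if both edges are blue,
becomes a red diagonal if both are uncoloured, and disappears otherwise.

A \emph{bubble} is an element without diagonals. We write $\Sigma := \{a, b\}$
for the colours $1, 2$ of \cite{CG14}, and $\bar c$ for the colour other than $c$.
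A bubble is encoded by its \emph{output} $c \in \Sigma$ and a word
$w = w_1 \dots w_n$: the base is blue if $c = a$, and the $i$th edge is blue if
$w_i = b$. We denote it by $(c; w)$, or by $c \to w$ when it serves as a
generator, and $w$ is then its \emph{right-hand side}. Thus $a \to bb$ is the
blue triangle and $b \to aa$ is the uncoloured one. We set
\[
    \alpha := (a \to aa), \qquad \beta := (b \to bb).
\]
A composition of bubbles is a bubble exactly when it replaces a letter $x$ by
the word of a bubble with output $x$. Exchanging $a$ and $b$, and reversing all
words, are symmetries.

\subsubsection{Trees}
Let $G$ be a set of bubbles of arity $2$, generating the suboperad $\Op{G}$.
A \emph{tree of} a bubble $B = (c; w)$ is a syntax tree on $G$ with value $B$,
that is, a derivation tree of $w$ from $c$ in the grammar $G$. We write
$(t\,t')_z$ for a node with output $z$ and subtrees $t, t'$. We say that $B$ is
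\emph{derivable} if it has a tree. Let $L_c$ consist of the letter $c$ and of
the words $w$ such that $(c; w)$ is derivable, so that
\begin{equation} \label{eq:languages}
    L_c = \{c\} \cup \bigcup_{(c \to xy) \in G} L_x L_y.
\end{equation}

Number the vertices of the polygon from $0$ to $n$, the base being $(0, n)$.
A tree of $B$ is a triangulation: a nonroot node covering $w_{i+1} \dots w_j$
gives the diagonal $(i, j)$, which we colour by the output of this node. Let
$\sim$ be the equivalence relation on the trees of $B$ generated by having a
common diagonal of the same colour. We say that $B$ is \emph{connected} if it
has a single class.

Replacing a proper connected piece of a tree by another tree of the same bubble
does not change its class, since a diagonal bounding the piece is kept. In
arity at least $6$, this applies to every piece with at most four nodes. In the
replacement rules below, letters stand for arbitrary subtrees with these outputs.

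\subsubsection{Relations}
A \emph{relation of degree $d$} is a pair of syntax trees on $G$ with $d$ nodes
and the same value in $\BNC$.

\begin{Lemma} \label{lem:relations}
A relation $(T, T')$ of degree $d \geq 2$ follows from the relations of smaller
degree if and only if its value is not a bubble or $T \sim T'$. Hence, one
obtains a minimal presentation of $\Op{G}$ by choosing, for each bubble having
$r$ classes, $r - 1$ relations linking these classes.
\end{Lemma}
\begin{proof}
If the value has a blue or red diagonal, then cutting $T$ and $T'$ along it
gives two relations of smaller degree, which imply $(T, T')$. The same holds for
two trees of a bubble having a common diagonal of the same colour. Conversely, a
relation of smaller degree acts on a proper piece of a tree, and so preserves
its class.
\end{proof}

\subsection{Ears}
Let $B = (c; w)$ be derivable, of arity $n \geq 4$. An \emph{ear} of $B$ at the
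vertex $v$ is a coloured diagonal cutting off $v$ along a triangle of $G$. If $e$
is an ear of colour $y$, the remaining bubble $B/e$ is as follows.
\begin{itemize}
\item For $1 \leq v \leq n - 1$, the triangle is $y \to w_v w_{v+1}$, and this
factor of $w$ is replaced by $y$. Such an ear is a \emph{cherry}.
\item For $v = 0$, the triangle is $c \to w_1 y$ and $B/e = (y; w_2 \dots w_n)$.
\item For $v = n$, the triangle is $c \to y w_n$ and $B/e = (y; w_1 \dots w_{n-1})$.
\end{itemize}
The ear $e$ is \emph{valid} if $B/e$ is derivable. The trees containing $e$ then
lie in one class, and we extend $\sim$ to valid ears accordingly. Two ears $e, f$
are \emph{disjoint} if their vertices are distinct and nonadjacent ($0$ and $n$
are adjacent). They are \emph{compatible} if moreover the bubble $B/\{e, f\}$
obtained by removing both is derivable; then both are valid and $e \sim f$.
A \emph{conflict} is a pair of disjoint valid ears which are not compatible.
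A \emph{hub} is an ear compatible with every valid ear disjoint from it.

Every tree contains a cherry, and contains two disjoint ears. If its only ears
are at $v - 1$ and $v + 1$, then all its diagonals separate these two vertices,
and so end at $v$. We call it a \emph{fan at $v$}. For $1 \leq v \leq n - 1$, its
root joins a right comb on $w_1 \dots w_v$ and a left comb on $w_{v+1} \dots w_n$.

\begin{Lemma} \label{lem:ears}
The bubble $B$ is connected in each of the following cases:
\begin{enumerate}
\item it has no conflict;
\item it has a hub at $v$, and each fan at $v$ is equivalent to a tree which is
not a fan at $v$;
\item it has two disjoint hubs.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $e, e'$ be disjoint ears of a tree. As the polygon has at least five
vertices, at most one vertex is within distance $1$ of both. So any other tree
has an ear disjoint from $e$ or from $e'$, and (1) follows. If $h$ is a hub at
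$v$, every tree other than a fan at $v$ has an ear disjoint from $h$, and so is
equivalent to $h$. This gives (2). For (3), no tree is a fan at two vertices, and
the two hubs are compatible as soon as one is valid.
\end{proof}

\section{Suboperads generated by elements of arity 2} \label{sec:binary}
We now let $G$ range over all sets of triangles.

\subsection{Overview of the results}

\subsubsection{The main theorem}
Let $G_0 := \{a \to bb,\ b \to aa,\ a \to ab\}$. Its orbit consists of the four
sets $\{a \to bb,\ b \to aa,\ c \to x \bar x\}$ with $c, x \in \Sigma$. In a tree
on $G_0$ the outputs are determined by the leaves, so we omit them.

\begin{Theorem} \label{thm:main}
For every set $G$ of elements of arity $2$ of $\BNC$, the operad $\Op{G}$ is
finitely presented and its Hilbert series is algebraic. More precisely:
\begin{enumerate}
\item if $G$ is not in the orbit of $G_0$, then $\Op{G}$ is presented by its
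relations of degree at most $4$;
\item the operad $\Op{G_0}$ is presented by its relations of degree at most $4$
and the six relations
\begin{align}
    b((((bb)x)b)a) &\;\leftrightarrow\; ((bb)b)((xb)a), \label{eq:R1} \\
    (b(a(bb)))((ax)b) &\;\leftrightarrow\; (b(((ab)b)a))(xb), \label{eq:R2} \\
    (b((ab)a))((ax)b) &\;\leftrightarrow\; (b(a(b(aa))))(xb), \label{eq:R3}
\end{align}
where $x \in \{a, b\}$. None of these six can be omitted;
\item the operad $\Op{a \to bb,\ b \to aa,\ \alpha,\ \beta}$ is presented by its
relations of degree at most $3$.
\end{enumerate}
\end{Theorem}

The bound in (1) is attained by $\{a \to bb,\ b \to aa\}$: the only two trees
$b((bb)(bb))$ and $((bb)(bb))b$ of $(a; bbbbb)$ have no common diagonal.
Statement (1) for this set shows that the eight relations of
\cite[Proposition~3.6]{CG14} form a presentation. Statement (1) for
$\{a \to bb,\ b \to aa,\ \alpha\}$ and statement (3) are the two expectations of
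\cite[Section~3.1.5]{CG14}. We do not tabulate the relations of degree at most
$4$; they are listed by comparing the outputs and the leaves of the trees with at
most four nodes.

\subsubsection{Outline of the study}
Call $G$ \emph{tame} if $L_a$ and $L_b$ are regular languages and every
derivable bubble of arity at least $6$ is connected. We shall show that all sets
outside the orbit of $G_0$ are tame. A preliminary lemma removes $\alpha$ and
$\beta$ in many cases, and five families then remain. From now on, unless
otherwise stated, $B = (c; w)$ is a derivable bubble of arity $n \geq 6$.

\subsection{Removing a generator}

\begin{Lemma} \label{lem:beta}
Suppose that $G$ contains $a \to ab$ but not $\beta$, and let
$G' := G \cup \{\beta\}$. The languages of $G'$ are $L_a$ and $b^* L_b$, and each
tree on $G'$ with output $a$ and arity at least $6$ is equivalent to a tree on
$G$. If moreover $G$ is tame and does not contain $a \to bb$, then $G'$ is tame.
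\end{Lemma}
\begin{proof}
Consider the rules
\begin{gather*}
(a(bb)_b)_z \mapsto ((ab)_a b)_z, \qquad
((bb)_b a)_z \mapsto (b(ba)_z)_z, \qquad
((bb)_b b)_b \mapsto (b(bb)_b)_b, \\
((bb)_b b)_a \mapsto ((bb)_a b)_a, \qquad
(b(bb)_b)_a \mapsto ((bb)_a b)_a, \\
((xa)_b b)_b \mapsto (x(ab)_a)_b, \qquad
((ab)_b b)_b \mapsto ((ab)_a b)_b.
\end{gather*}
Each target uses only $a \to ab$ and generators occurring in its source. Each
rule either removes a node $\beta$, or keeps their number and is a rotation to
the right, so the rewriting terminates. In an irreducible tree, the parent of a
nonroot node $\beta$ is a node $\beta$, and the left child of a node $\beta$ is a
leaf. Such a tree is therefore $b(b(\cdots(b\,t)))$, with $i \geq 0$ nodes $\beta$
above a tree $t$ on $G$ or a leaf. This proves the first assertions.

For the last one, let $c = b$. The irreducible trees with $i \geq 1$ share the
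diagonal $(1, n)$, and those with $i = 0$ are equivalent as $G$ is tame. It
remains to show that if $B$ has a tree on $G$, a node $\beta$ can be removed
from any irreducible tree with $i \geq 1$. Here $w$ contains an $a$, since $bb$
is not a right-hand side of $G$, so $t$ is not a leaf.

If $a \to ba$ belongs to $G$, apply $(b(ay)_b)_b \mapsto ((ba)_a y)_b$ or
$(b(ba)_b)_b \mapsto (b(ba)_a)_b$ at the lowest node $\beta$. Otherwise, in a tree
on $G$, a node with output $a$ has left child $a$. As $w_1 = b$, the left branch
of a tree of $B$ on $G$ consists of nodes $b \to ba$, and $w_2 = a$. Hence
$i = 1$ and the word of $t$ begins with $a$. Push $\beta$ down by
$(b(ba)_b)_b \mapsto ((bb)_b a)_b$ until it can be removed by
$(b(aa)_b)_b \mapsto ((ba)_b a)_b$ or $(b(ab)_b)_b \mapsto (b(ab)_a)_b$.
\end{proof}

\subsection{First family}

\begin{Proposition} \label{prop:first}
If $G$ has no generator with output $b$ except possibly $\beta$, then $G$ is tame.
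\end{Proposition}
\begin{proof}
The trees with output $b$, if any, are the bracketings of $b^n$, which are linked
by associativity. Let $c = a$.

Suppose first that $G$ contains neither $a \to ab$ nor $a \to ba$. A tree is a
product, by the associative operation $\alpha$, of leaves $a$ and of trees on
words $b^j$ with root $a \to bb$. If $\beta \notin G$, then $j = 2$ and the factors
are determined by $w$. If $\beta \in G$, the trees on $b^j$ are linked by
$((bb)_b b)_z \leftrightarrow (b(bb)_b)_z$, and consecutive ones merge by
$((bb)_a (bb)_a)_a \mapsto ((bb)_b (bb)_b)_a$; the factors are again determined.
The language $L_a$ is $Z$ or $Z^+$, where $Z$ is $\{a\}$, $\{a, bb\}$, or
$\{a\} \cup bb^+$.

Otherwise we may assume, by symmetry and Lemma~\ref{lem:beta}, that $G$ contains
$a \to ab$ and not $\beta$. Apply $(x(yz)_a)_a \mapsto ((xy)_a z)_a$ as long as the
target is a tree on $G$. By inspection it always is, except when $xyz = bba$ and
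one of $\alpha$, $a \to bb$ is missing. An irreducible tree is thus obtained by
attaching letters one at a time to the right of a seed, which is $(bb)_a$ or the
right comb on a word $b^i a$, $i \geq 0$. Two seeds fit the same word only if it
begins with $b^i a$, $i \geq 2$, and both $\alpha$ and $a \to bb$ belong to $G$.
The right comb is then reducible. So the irreducible tree is unique. Finally,
$L_a$ is $Z\Sigma^*$ or $Zb^*$, according as $\alpha$ belongs to $G$ or not, where
$Z$ is the regular set of the words of the seeds.
\end{proof}

\subsection{Second family}

\begin{Proposition} \label{prop:second}
If $G$ contains $\alpha$, $a \to ab$, and $b \to aa$, and if $bb$ is not a
right-hand side, then $G$ is tame.
\end{Proposition}
\begin{proof}
The rules
\[
(a(xy)_b)_z \mapsto ((ax)_a y)_z, \qquad
((ay)_b a)_z \mapsto ((ay)_a a)_z, \qquad
((ba)_b a)_z \mapsto (b(aa)_a)_z
\]
remove all nonroot nodes with output $b$. By Proposition~\ref{prop:first}, the
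bubbles with output $a$ are connected, and $L_a$ is $b^* a \Sigma^*$ or
$a\Sigma^*$, according as $a \to ba$ belongs to $G$ or not. For $c = b$, three
types of trees remain: the root splits $w$ as $u \cdot u'$, as $u \cdot b$, or as
$b \cdot u$, with $u, u' \in L_a$. In particular $L_b$ is regular.

In the first type, if $u' \notin ab^*$, then $u'$ has a tree whose root is
$\alpha$ or $a \to ba$, and $(a(xa)_a)_b \mapsto ((ax)_a a)_b$ shortens $u'$. So all
these trees are equivalent to those which split $w$ before its last $a$. If $w$
has at least two letters $a$, a tree of the second type is brought to the first
type by choosing for $u$ a tree with root $\alpha$ and applying
$((aa)_a b)_b \mapsto (a(ab)_a)_b$. The third type is symmetric when $a \to ba$
belongs to $G$; otherwise it cannot coexist with another type, as its words begin
with $b$. If $w$ has a single $a$, the first type is absent. If both other types
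occur, then $w = b^i a b^j$ with $i, j \geq 1$, and they are linked by
$((ba)_a b)_b \leftrightarrow (b(ab)_a)_b$.
\end{proof}

\subsection{Third family}
This family consists of the eleven sets of Table~\ref{tab:rows}. We denote by $k$
the number of letters $a$ of a word, and by $N$ the set of the words containing
both letters.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
Row & $a \to$ & $b \to$ & $L_a$ & $L_b$ \\ \hline \hline
1 & $ab$ & $ab$ & $a\Sigma^* b$ & $a\Sigma^* b$ \\
2 & $ab$ & $aa$ & $a\Sigma^*$, $k$ odd & $a\Sigma^*$, $k$ even \\
3 & $ab$ & $ab, aa$ & $a\Sigma^* \setminus ab^*a$ & $a\Sigma^*$ \\ \hline
4 & $ab$ & $ba$ & $ab\Sigma^*$ & $ba\Sigma^*$ \\
5 & $ab, ba$ & $ba$ & $N \setminus aa\Sigma^*$ & $N \cap b\Sigma^*$ \\
6 & $ab$ & $ba, aa$ & $a\Sigma^* \setminus aab^*$
  & $ba\Sigma^* \cup (a\Sigma^* \setminus ab^*)$ \\
7 & $ab$ & $ab, ba, aa$ & $a\Sigma^* \setminus \{aa\}$
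  & $ba\Sigma^* \cup a\Sigma^*$ \\
8 & $ab, ba$ & $ba, aa$ & $k \geq 1$, not in $aab^*$ & $k \geq 1$, not in $ab^*$ \\ \hline
9 & $ab, ba$ & $aa$ & $k$ odd & $k$ even, $k \geq 2$ \\
10 & $ab, ba$ & $ab, ba, aa$ & $k \geq 1$, not $aa$ & $k \geq 1$ \\
11 & $ab, ba$ & $ab, ba$ & $N$ & $N$
\end{tabular}
\medskip
\caption{The sets of the third family and their words of length at least $2$.}
\label{tab:rows}
\end{table}

\begin{Lemma}
The derivable bubbles of these sets are those given by Table~\ref{tab:rows}.
\end{Lemma}
\begin{proof}
The conditions are necessary. A derivable word contains a right-hand side, which
gives the conditions $k \geq 1$ and $w \in N$. The parities are preserved by the
generators. The conditions on the first and last letters are read on the left and
right branches of a tree. In rows 4, 6, 7 the words of $L_a$ begin with $a$, so a
first leaf $b$ is followed by $a$. In rows 4, 5 the words of $L_b$ begin with $b$,
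so a first leaf $a$ is followed by $b$. In row 3, no proper suffix of $ab^i a$ lies
in $L_b$. In rows 6 and 8, no proper suffix of $ab^i$ lies in $L_a$, so
$ab^i \notin L_b$, and $aab^i \notin L_a$ follows by induction on $i$.

They are sufficient. In row 1, a factor $ab$ of a word of length at least $3$ can
be contracted so as to stay in $a\Sigma^* b$. In row 4, contract any factor $ab$ or
$ba$ which is not a prefix; if there is none, $w = c\,\bar c^{\,n-1}$ is a left comb.
For row 2, cut $w$ into \emph{blocks} $ab^i \in L_a$ and multiply them from the
right. For the words of row 3 not in row 2, split off the first block, or the last
letter if $k = 1$. For the words of row 6 not in rows 2 or 4, split off the last
block if $c = b$, and the first letter if $c = a$. In rows 5 and 9, additional
initial letters $b$ are created by applying $a \to ba$ to the first $a$ of a word of
row 4 or 2; in row 5, a root $b \to ba$ can also be changed into $a \to ba$.
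Finally, row 7 is the union of rows 3 and 6, row 8 that of rows 5 and 6, row 10
that of row 8 and its reversal, and row 11 that of the images of row 5 under the
symmetries.
\end{proof}

\begin{Proposition} \label{prop:third}
The sets of Table~\ref{tab:rows} are tame.
\end{Proposition}
\begin{proof}
The languages are regular. Note that $bb$ is never a right-hand side.

\smallskip
\emph{Rows 1, 2, 3.} Suppose that $w_v w_{v+1} = ab$ for some $v \leq n - 3$.
Deleting a nonfinal $b$ which follows an $a$ preserves derivability, so the cherry
of colour $a$ at $v$ is a hub. There is no fan at $v$, since no right-hand side
begins with $b$, and Lemma~\ref{lem:ears} applies.

Otherwise $w$ begins with $aaaa$. Let $y := \bar c$ in row 2 and $y := b$ in rows 1
and 3. The ear of colour $y$ at $0$ is compatible with every valid cherry at a
vertex $v \geq 3$. There is no valid cherry at $1$. A cherry at $2$ occurs only in
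rows 2 and 3. It then belongs to a tree $((a(aa)_b)_a\, t)_c$, where $t$ is a tree
of $(y; w_4 \dots w_n)$, and this tree has a cherry at a vertex $v \geq 4$.

\smallskip
\emph{Rows 4, 5, 6, 8, when $w_n = b$.} The only generator whose right-hand side
ends with $b$ is $a \to ab$. Removing the parent of the last leaf of a tree
therefore shows that deleting a final $b$ preserves derivability. Hence, if $w_v$
is the last $a$, the cherry at $v$ is a hub. A fan at $v$ has no cherry at $v + 1$,
so $v = n - 1$ and the fan is $(t\,b)_a$ with $t$ a right comb. One of the two
lowest nodes of $t$ has output $a$. Contracting its subtree gives a derivable
bubble of arity at least $4$ ending with $ab$, whose last cherry is valid. So the
fan is equivalent to a tree containing the diagonal $(n - 3, n)$ or $(n - 4, n)$,
which is not a fan at $n - 1$. Exchanging the colours completes row 4.

\smallskip
\emph{Row 5, when $w_n = a$.} Every ear deletes one letter. Let $w_v$ be the last
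$b$. If $k \geq 3$, the cherry of colour $b$ at $v$ is a hub: in any $B/e$, it
deletes one of at least two letters $a$ and keeps the first two letters. If
$k \leq 2$, the cherry of colour $a$ at $v$ is a hub: it deletes the last of at
least three letters $b$. As $aa$ is not a right-hand side, a fan at $v$ has
$v = n - 1$, and its right comb ends with $(b(ab)_a)_z$. If $z = a$, replace this by
$((ba)_a b)_a$. If $z = b$, contract it. The resulting bubble ends with $ba$ and has
a valid last cherry, of colour $a$ if its word is $b^i a$ and of colour $b$
otherwise. In both cases we leave the fans at $v$.

\smallskip
\emph{Row 6 when $w_n = a$, and row 7.} Suppose that $w$ contains $bb$. It then
contains $abb$, starting at some position $v$. Deleting a $b$ which follows an $a$
preserves derivability, except that it sends $(a; abab^i)$ to $(a; aab^i)$ in row 6.
In that row, however, $w_{v+1}$ is still followed by $b$ after removal of an ear
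disjoint from $v$, because $v + 2 < n$ and a cherry at $v + 2$ has colour $b$. So the
cherry of colour $a$ at $v$ is a hub, and there is no fan at $v$.

Suppose that $w$ avoids $bb$, and let $f$ be a cherry at $4$. For the bubbles below,
derivability depends only on the output and the first two letters, since in row 6
they all end with $a$. Thus $f$ is compatible with all valid ears at $0, 1, 2$. Let
$h$ be the cherry of colour $a$ at $1$ if $w$ begins with $ab$, and otherwise an ear
at $0$, which exists. The word of $B/h$ begins with $a$, so $h$ is compatible with
all cherries at $3, \dots, n - 2$, including $f$. We are done, as every tree has an
ear at one of $0, \dots, n - 2$.

\smallskip
\emph{Row 8, when $w_n = a$.} All bubbles of arity at least $3$ ending with $a$ are
derivable. There is exactly one ear $h$ at $0$, and it is compatible with all
cherries at $2, \dots, n - 2$. Let $f$ be a cherry at one of $3, \dots, n - 2$; if
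there is none, then $w_{n-1} = b$, and let $f$ be the cherry of colour $a$ at $n - 1$.
Then $f$ is compatible with $h$ and with all cherries at $1$. Again, every tree has
an ear at one of $0, \dots, n - 2$.

\smallskip
\emph{Rows 9, 10, 11.} We may assume that there is a conflict $\{e, f\}$. In rows 9
and 10, the word of $B/\{e, f\}$ is $b^{n-2}$ while those of $B/e$ and $B/f$ contain
an $a$, so $2 \leq k \leq 4$. In row 11, one letter occurs exactly twice, and we may
assume $k = 2$. In all cases each letter occurs at least twice, and each factor $ab$
or $ba$ carries a hub, its cherry of colour $a$. Either two of these hubs are
disjoint, or $w$ is $a^k b^j$ or $b^j a^k$ with $j \geq 2$, and there is no fan at its
hub.
\end{proof}

\subsection{Fourth family}
Let $G_1 := \{a \to bb,\ b \to aa\}$. This family consists of $G_1$,
$G_1 \cup \{\alpha\}$, and $G_1 \cup \{\alpha, \beta\}$. The \emph{weight} of a word
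is the sum in $\mathbb{Z}/3\mathbb{Z}$ of its letters, with $a = 1$ and $b = 2$.
A word is \emph{alternating} if it avoids $aa$ and $bb$. In the next statement, the
description of the bubbles is equivalent to \cite[Proposition~3.4]{CG14} and their
connectedness follows from \cite[Theorem~3.6]{PS25}. We include a short proof.

\begin{Proposition} \label{prop:G1}
A bubble $(c; w)$ is derivable from $G_1$ if and only if $w$ is not alternating and
has the weight of $c$. The set $G_1$ is tame.
\end{Proposition}
\begin{proof}
The generators preserve the weight, so assume that $w$ has the weight of $c$. Label
the vertex $i$ by the weight of $w_1 \dots w_i$. Adjacent vertices have distinct
labels, and the trees are the triangulations with no diagonal between equal labels.
A vertex carries an ear when its neighbours have distinct labels. All three labels
occur if and only if $w$ is not alternating, and this is necessary for a tree to
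exist. It is sufficient by induction. Indeed, some vertex then carries an ear. If
its label is not repeated and $n \geq 3$, its two neighbours carry ears, and one of
them has a repeated label.

Let $n \geq 6$ and let $\{e, f\}$ be a conflict. Their vertices are the only two with
a certain label. The other labels alternate around $B/\{e, f\}$, so each occurs at
least three times, and there is no other conflict. One of the two arcs between $e$
and $f$ has at least three inner vertices. Its first and last inner vertices, next
to $e$ and $f$ respectively, carry disjoint valid ears $e'$ and $f'$, and
$e \sim f' \sim e' \sim f$. Thus any two disjoint valid ears are equivalent, and we
conclude as in Lemma~\ref{lem:ears}(1).
\end{proof}

\begin{Proposition} \label{prop:G1alpha}
The set $G_1 \cup \{\alpha\}$ is tame.
\end{Proposition}
\begin{proof}
Let $K$ be the language $L_a$ of $G_1$: it consists of $a$ and of the nonalternating
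words of weight $1$. Observe that
\begin{equation} \label{eq:K}
    u \in K \quad \Longrightarrow \quad u\,ab \in K \ \text{ and } \ ba\,u \in K.
\end{equation}
A node $\alpha$ whose parent is a nonroot node $b \to aa$ lies in a piece with three
nodes and value $(a; aaab)$ or $(a; baaa)$. Replace this piece by
$(a((aa)_b b)_a)_a$ or by its reversal. The sum, over the nodes $\alpha$, of their
numbers of ancestors other than $\alpha$ decreases. We therefore reach a product of
$m$ trees on words of $K$, the products being nodes $\alpha$, except at the root when
$c = b$. Hence $L_a = K^+$ and $L_b = \{b\} \cup KK^+$ are regular.

The bracketing of the product is free, by $((aa)_a a)_z \leftrightarrow (a(aa)_a)_z$,
and so is the tree of each factor when $m \geq 2$. A class is thus determined by a
factorization of $w$ over $K$. The rule
$(((aa)_a a)_a a)_a \mapsto ((aa)_b (aa)_b)_a$ lowers $m$ by $3$. So we may assume that
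$m \in \{1, 2, 3\}$ if $c = a$ and $m \in \{2, 3, 4\}$ if $c = b$, and then $m$ is
determined by the weight of $w$. For $m \leq 2$ the trees are, up to the output of the
root, those of a bubble on $G_1$, and Proposition~\ref{prop:G1} applies.

Let $m \geq 3$. Consider two factorizations whose last cuts are at the vertices
$\ell \leq \ell'$, and argue by induction on $\ell' - \ell$. If $\ell = \ell'$, they share
the diagonal $(0, \ell)$. Otherwise, let $j$ be the cut preceding $\ell$ in the first
one. The word $z := w_{j+1} \dots w_{\ell'}$ has weight $1$. If $z \in K$, moving the cut
$\ell$ to $\ell'$ gives a factorization sharing the diagonal $(j, n)$ with the first
one, and we are done.

If $z \notin K$, then $z = (ab)^r a$ with $r \geq 1$, and $\ell = j + 1$. Write
$w = u\,aba\,u'$ with $|u| = j$. By \eqref{eq:K}, we have $u' \in K$, and moving the cuts
$j, j + 1$ to $j + 2, j + 3$ gives a factorization. It suffices to show that it is
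equivalent to the first one. If $m = 4$, they share the diagonal from their first cut
to $n$. If $m = 3$, they are $u \cdot a \cdot ba\,u'$ and $u\,ab \cdot a \cdot u'$. Since
$n \geq 6$, one of $u, u'$ has length at least $2$. Contracting a cherry of one of its
trees on $G_1$ leaves it in $K$. By \eqref{eq:K}, both factorizations are then realized
by trees containing this cherry.
\end{proof}

\begin{Proposition} \label{prop:G1alphabeta}
A bubble is derivable from $G_1 \cup \{\alpha, \beta\}$ if and only if its word is not
alternating. It is then connected as soon as its arity is at least $5$.
\end{Proposition}
\begin{proof}
Each pair of equal consecutive letters carries cherries of both colours. Giving it
the colour of a neighbouring letter keeps the word nonalternating, which proves the
first assertion. Let $n \geq 5$. There are unique ears $e_0$ and $e_n$ at $0$ and $n$.

Every valid cherry $e$ is equivalent to one of them. If $e$ is at one of
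$2, \dots, n - 2$, the word of $B/e$ stays nonalternating after deletion of its first or
of its last letter. If $e$ is at $1$ and is not compatible with $e_n$, then
$w_{n-1} = w_n$, and the cherry of colour $w_{n-2}$ at $n - 1$ is compatible with $e$ and
with $e_0$. The vertex $n - 1$ is symmetric.

Suppose now that $e_0$ and $e_n$ are both valid. If $w_v = w_{v+1}$ with
$2 \leq v \leq n - 2$, this pair has a neighbouring letter other than the first and
last letters of $w$. The cherry at $v$ with the colour of this neighbour is compatible
with $e_0$ and $e_n$. Otherwise $w_1 = w_2$ and $w_{n-1} = w_n$. The cherry $e$ of colour
$w_3$ at $1$ and the cherry $f$ of colour $w_{n-2}$ at $n - 1$ then satisfy
$e_n \sim e \sim f \sim e_0$.
\end{proof}

\subsection{Fifth family}
This family consists of the sets containing $G_0$.

\begin{Lemma} \label{lem:G0}
The bubbles of arity at least $4$ which are not derivable from $G_0$ are
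\begin{gather*}
(a; baaa), \quad (b; bbaa), \\
(b; baab), \quad (b; baba), \quad (b; babb), \quad
(b; baaaa), \quad (b; babab), \quad (b; babbb).
\end{gather*}
Adding $\alpha$ makes the first two derivable, adding $\beta$ makes the second
derivable, and adding any other triangle makes all eight derivable.
\end{Lemma}
\begin{proof}
By \eqref{eq:languages}, the words of lengths $2$ and $3$ are
\begin{equation} \label{eq:short}
    L_a:\ ab,\ bb,\ aaa,\ aab,\ abb,\ baa,\ bbb; \qquad
    L_b:\ aa,\ aab,\ aba,\ abb,\ bba.
\end{equation}
Two more steps of \eqref{eq:languages} give the stated list in arities $4$ and $5$. In
greater arities, all bubbles are derivable by induction. For $c = b$, split off the
last letter if it is $a$ and the last two letters otherwise, except for
$baaaxb = baa \cdot axb$. For $c = a$, split off the last letter if it is $b$ and the
first letter otherwise, except for $xbaaaa = xbaa \cdot aa$.

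With $\alpha$, use $baa \cdot a$ and $bb \cdot aa$. With $\beta$, use $b \cdot baa$. With
$b \to ba$, use $ba \cdot aa$ and $bba \cdot a$, and row 4 of Table~\ref{tab:rows} for the
last six. With $a \to ba$, use $b \cdot aaa$ and $bba \cdot a$, and split off the prefix
$ba$ in the last six. With $b \to ab$, we have $aaa \in L_b$ and $bab \in L_a$; use
$b \cdot aaa$ and $bb \cdot aa$, and split off the last letter in the last six.
\end{proof}

\begin{Proposition} \label{prop:fifth}
Every set strictly containing $G_0$ is tame. For $G_0$, the derivable bubbles of arity
at least $6$ which are not connected are the values of the six relations
\eqref{eq:R1}--\eqref{eq:R3}. Each of them has exactly two classes, represented by the
two sides of its relation.
\end{Proposition}
\begin{proof}
The languages are cofinite. If all bubbles of arity at least $4$ are derivable, there
is no conflict. By Lemma~\ref{lem:G0}, we may thus assume
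$G \subseteq G_0 \cup \{\alpha, \beta\}$. We use two facts repeatedly. First, $ba$ is the
only factor without a cherry, so that of any two consecutive vertices among
$1, \dots, n - 1$, at least one carries a cherry. Second, in arity at least $4$, all
bubbles beginning with $a$ or with $bb$ are derivable, except $(b; bbaa)$ when
$G = G_0$.

\smallskip
\emph{Case 1: $w$ begins with $ab$ or $bb$.} The cherry of colour $a$ at $1$ is a hub.
Consider a fan at $1$, with ears $e_0$ and $e_2$ at $0$ and $2$, and let $f$ be a cherry
at $4$ or $5$. If $f$ is compatible with $e_0$ or $e_2$, we can leave the fans at $1$. If
$w_1 = a$, then $f$ is compatible with $e_2$. If $w_1 = b$, then $w_3 = b$ because $e_2$
exists, and $B/\{e_0, f\}$ begins with $bb$. So $B$ is connected, unless $G = G_0$,
$n = 6$, $c = a$, and every such $f$ contracts $w_4 w_5 w_6$ to $aa$. This forces
$w = bbbxba$ with $x \in \Sigma$.

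For this word, \eqref{eq:short} and Lemma~\ref{lem:G0} show that $(b; bbxba)$ has a single
tree. So the left side of \eqref{eq:R1} is the only tree of $B$ whose root splits $w$
after one letter. The other trees, among which is the right side of \eqref{eq:R1}, split
$w$ after $bb$ or $bbb$. They contain the cherry at $1$, and so have no diagonal ending
at $1$. There are thus exactly two classes.

\smallskip
\emph{Case 2: $w$ begins with $aa$; or $w$ begins with $ba$, and $c = a$ or
$\beta \in G$.} There is an ear $h$ at $0$, given by $c \to a \bar c$ or by $c \to bb$. As
$w_2 = a$, it is compatible with all cherries at $3, \dots, n - 1$, and with a cherry of
colour $a$ at $2$. A cherry of colour $b$ at $2$ is compatible with a cherry at $4$ or $5$:
the resulting bubble begins with $a$ or $bb$, and it cannot be $(b; bbaa)$ when $G = G_0$.
Finally, a tree whose only cherry is at $1$ has $w_1 = a$ and has an ear at $n$. This ear
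is compatible with a cherry at $3$ or $4$. Hence all trees are equivalent to $h$.

\smallskip
\emph{Case 3: $w$ begins with $ba$, $c = b$, and $\beta \notin G$.} The root is $b \to aa$.
It splits $w$ as $p \cdot s$ with $p, s \in L_a$, and the trees with the same splitting are
equivalent. Note that $b$, $ba$, and $bab$ are not in $L_a$.

Suppose that $w$ begins with $baa$. Contracting this $aa$ to $b$ keeps $p$ in $L_a$. Indeed,
the result is $bb$, or $bbb$, or $bba$ with $\alpha \in G$, or has length at least $4$. So
every splitting is realized by a tree containing the same cherry.

Suppose that $w$ begins with $bab$, and consider two splittings $p \cdot s$ and
$p' \cdot s'$ with $4 \leq |p| < |p'|$. Take a cherry of a tree of $(a; p)$. It is valid in
$(a; p')$ as well, unless it contracts $p'$ to $baaa$ and $G = G_0$. In this remaining case,
$|p| = 4$, $p' = pa$, and $s = as'$. If $|s'| \geq 3$, a cherry of a tree of $(a; s')$ is
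valid in $(a; as')$, since $aab$, $abb$, and all longer words beginning with $a$ lie in
$L_a$. The case $|s'| = 1$ is impossible, as $aa \notin L_a$. There remain the four words
\[
    w = bab\,y\,a\,x\,b, \qquad x, y \in \Sigma.
\]
Their only splittings are $baby \cdot axb$ and $babya \cdot xb$. By \eqref{eq:short} and
Lemma~\ref{lem:G0}, each of these factors has exactly one tree with output $a$. So $B$ has
exactly two trees, the two sides of \eqref{eq:R2} if $y = b$ and of \eqref{eq:R3} if
$y = a$. In \eqref{eq:R3} they have no common diagonal. In \eqref{eq:R2} their only common
diagonal is $(1, 4)$, which has colour $b$ on the left and $a$ on the right.
\end{proof}

\subsection{Proof of the main theorem}
We first check that all sets $G$ are covered, up to symmetry. If some colour $c$ is the
output of no generator other than $c \to cc$, then $G$ is in the first family. Assume that
this is not the case. If $G$ contains both $a \to bb$ and $b \to aa$, it is in the fourth
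family when neither $ab$ nor $ba$ is a right-hand side, and in the fifth otherwise.

In the remaining case, we may assume that $G$ does not contain $a \to bb$ and contains
$a \to ab$. Lemma~\ref{lem:beta} allows us to remove $\beta$. If $G$ does not contain
$b \to aa$, a symmetric form of this lemma allows us to remove $\alpha$ too. If $\alpha$
remains, $G$ is in the second family. Otherwise, the right-hand sides for $a$ form the set
$\{ab\}$ or $\{ab, ba\}$, and those for $b$ form a nonempty subset of $\{aa, ab, ba\}$. Eleven
of these fourteen sets are in Table~\ref{tab:rows}, and the other three are symmetric to
rows 5, 5, and 8.

Thus every set outside the orbit of $G_0$ is tame, and (1) follows from
Lemma~\ref{lem:relations}. The same lemma gives (2) by Proposition~\ref{prop:fifth}, and (3)
by Proposition~\ref{prop:G1alphabeta}.

In all cases $L_a$ and $L_b$ are regular. The series $\mathrm{B}_c(z_a, z_b)$ counting the words
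of length at least $2$ of $L_c$ by their numbers of letters $a$ and $b$ are therefore rational.
The operad $\Op{G}$ is the enveloping operad of the coloured operad of its bubbles
\cite[Theorem~2.8 and Section~3.2.1]{CG14}. By \cite[Proposition~1.3]{CG14}, its Hilbert series
is $t + \mathrm{F}_a + \mathrm{F}_b$, where
\[
    \mathrm{F}_c = \mathrm{B}_c(t + \mathrm{F}_b,\ t + \mathrm{F}_a), \qquad c \in \Sigma.
\]
As the $\mathrm{B}_c$ have no term of degree less than $2$, this rational system has an invertible
Jacobian at the origin, and its solution is algebraic. \qed

\section{A suboperad which is not finitely presented} \label{sec:ternary}
Finitely generated submonoids of a free monoid need not be finitely presented. We end by showing
that the same phenomenon occurs in $\BNC$, so that the hypothesis on the arity in
Theorem~\ref{thm:main} cannot be relaxed, even for bubbles.

\begin{Theorem}
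The suboperad of $\BNC$ generated by the three bubbles $a \to aa$, $a \to aab$, and $a \to bab$ is
not finitely presented.
\end{Theorem}
\begin{proof}
For $i \geq 1$, let $B_i := (a;\ a\,b^i\,aa\,b^{i+1})$. A syntax tree with value $B_i$ describes a way
to reduce this word to $a$ by contracting factors $aa$, $aab$, and $bab$. The only such factors at
the start are the central $aa$ and $aab$. They lead to $ab^i ab^{i+1}$ and $ab^i ab^i$ respectively.
In both words, the only possible contraction is then that of the central $bab$, and this happens
$i$ times. We reach $aab$ or $aa$, which must be contracted in one step, as $ab$ is irreducible.

Hence $B_i$ is the value of exactly two syntax trees, each with $i + 2$ nodes. Their nonroot nodes
cover $2, 4, \dots, 2i + 2$ leaves in the first tree, and $3, 5, \dots, 2i + 3$ leaves in the second.
They therefore have no common diagonal. A relation between trees with fewer than $i + 2$ nodes acts
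on a proper piece and keeps a diagonal, so it cannot change either tree. Thus no finite set of
relations on these generators is sufficient. Finite presentability does not depend on the choice of
a finite generating set, and the statement follows.
\end{proof}

\end{document}
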